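\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{Planar Hypotraceable Graphs of Every Order from 90 Onwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is hypotraceable if it has no Hamiltonian path although each of its vertex-deleted subgraphs has one. Jooyandeh, McKay, \"Osterg{\aa}rd, Pettersson and Zamfirescu found planar hypotraceable graphs of order 154 and of every order at least 156. These numbers have since been lowered to 130 by Tsai and to 132 by Durias et al. We prove that there is a planar hypotraceable graph of order $n$ for every $n\ge 90$, and that it can be chosen 3-connected. The earlier records are assembled from four planar hypohamiltonian graphs. Our graphs consist of three small patches of pentagons and two bipartite pieces, and the proof can be checked by hand.
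\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ is \emph{hypohamiltonian} if it has no Hamiltonian cycle while $G-v$ has one for every vertex $v$. It is \emph{hypotraceable} if the same holds for Hamiltonian paths. Thomassen \cite{T76} showed in 1976 that there are planar graphs of both kinds.

His smallest planar hypohamiltonian graph had 105 vertices, and examples on 57, 48 and 42 vertices followed \cite{H,ZZ,WA}. Jooyandeh et al.\ \cite{JMOPZ} then obtained order 40 and all orders from 42 onwards. At present, order 34 (Tsai \cite{Ts}) and all orders from 36 onwards (Durias et al.\ \cite{D}) are known, and it is conjectured in \cite{D} that 34 is the minimum.

The records for planar hypotraceable graphs, listed in Table~\ref{tab:records}, have followed those for hypohamiltonian graphs. They rest on a construction of Thomassen \cite{T74}, which turns four hypohamiltonian graphs of orders $n_1,\dots,n_4$ into a hypotraceable graph of order $n_1+n_2+n_3+n_4-6$ and connectivity~2. Wiener \cite{W} extended it to almost hypohamiltonian graphs. If the conjecture of \cite{D} holds, then Thomassen's construction applied to planar hypohamiltonian graphs cannot go below 130.

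\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Source & Smallest order & All orders from\\
\hline
Wiener and Araya \cite{WA} & 162 & 180\\
Jooyandeh et al.\ \cite{JMOPZ} & 154 & 156\\
Wiener \cite{W} & 138 & \\
Tsai \cite{Ts} & 130 & 154\\
Durias et al.\ \cite{D} & & 132\\
Theorem~\ref{thm:main} & 90 & 90\\
\hline
\end{tabular}
\caption{Orders of planar hypotraceable graphs}
\label{tab:records}
\end{table}

We give a different construction, which uses no hypohamiltonian graph, and prove that \emph{$3$-connected planar hypotraceable graphs exist for every order $n\ge 90$}. This improves both hypotraceable results of \cite{JMOPZ} and their later refinements. The bounds for hypohamiltonian graphs are not improved here.

Following T.~Zamfirescu \cite{Z}, let $\overline{P^1_3}$ be the least order of a planar 3-connected graph in which every vertex is missed by some longest path. The bound $\overline{P^1_3}\le 156$ of \cite{JMOPZ} was lowered to 132 in \cite{Ts}. Our graphs give $\overline{P^1_3}\le 90$.

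Several ingredients come from earlier work. Grinberg's Theorem is used modulo 3, as in \cite{T76,JMOPZ}. Joining pieces with four outgoing edges in a ring goes back to Horton and Thomassen \cite{T76}, who use five pieces. Counting the colour classes of a bipartite piece is used in \cite{D}, and bipartite pieces with the deletion property (K3) below appear in Jooken's construction of bipartite hypotraceable graphs \cite{J}. The new ingredient is a patch that cannot use certain of its outgoing edges unless it contains an end of the path or loses a vertex. A bipartite piece then forces one of these edges to be used, and one such piece can serve two patches.

Section~\ref{sec:patches} describes the patches and Section~\ref{sec:connectors} the bipartite pieces. The graphs are assembled in Section~\ref{sec:results}, and Section~\ref{sec:con} lists what remains open.

\section{Pentagonal patches}\label{sec:patches}

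A set of paths \emph{covers} a graph if the paths are vertex-disjoint and contain all its vertices. Paths in a cover always have at least one edge. A \emph{patch} is a 2-connected plane graph all of whose bounded faces are pentagons.

\begin{theo}[Grinberg \cite{G}]
If a Hamiltonian cycle of a plane graph has $f_i$ faces of size $i$ on one side and $f_i'$ on the other, then $\sum_i (i-2)(f_i-f_i')=0$.
\end{theo}

\begin{lem}\label{lem:arcs}
Let $F$ be a patch with outer cycle $C$.
\begin{enumerate}
\item[(i)] If the ends of a Hamiltonian path of $F$ lie on $C$ and divide it into arcs of lengths $\ell_1,\ell_2$, then $\ell_1\equiv\ell_2 \pmod 3$.
\item[(ii)] If two paths cover $F$, and their ends lie on $C$ and divide it into consecutive arcs of lengths $\ell_1,\dots,\ell_4$, then $\ell_1+\ell_3\not\equiv\ell_2+\ell_4\pmod 3$.
\end{enumerate}
\end{lem}

\begin{proof}
Pentagons contribute $0$ modulo 3 to Grinberg's sum.

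(i) Join both ends to a new vertex in the outer face. This closes a Hamiltonian cycle with faces of sizes $\ell_1+2$ and $\ell_2+2$ on opposite sides.

(ii) Let the $i$th arc run from $u_i$ to $u_{i+1}$, where $u_5=u_1$. The paths do not cross, so by symmetry we may assume that they join $u_2$ to $u_3$ and $u_4$ to $u_1$. In the outer face add one vertex adjacent to $u_1,u_2$ and another adjacent to $u_3,u_4$. This closes a Hamiltonian cycle. The new faces of sizes $\ell_1+2$ and $\ell_3+2$ lie on one side of it, and the new face of size $\ell_2+\ell_4+4$ lies on the other. Hence $\ell_1+\ell_3\equiv\ell_2+\ell_4+2 \pmod 3$.
\end{proof}

We use the two patches in Figure~\ref{fig:patches}. The patch $A$ has 26 vertices. It consists of the nested cycles
\[
(s,1,2,3,t,4,a,5,6,b,7),\qquad (8,9,\dots,17),\qquad (18,19,\dots,22)
\]
and the edges 1--8, 2--10, 3--12, 4--13, 5--14, 6--16, 7--17, 9--18, 11--19, 13--20, 15--21 and 17--22. It has the reflection
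\[
(s\;t)(a\;b)(1\;3)(4\;7)(5\;6)(8\;12)(9\;11)(13\;17)(14\;16)(18\;19)(20\;22).
\]

The patch $B$ has 27 vertices. Take the path $(t,a,1,2,\dots,9,e,10)$ with the additional edges $t$--3, 1--10, 2--6 and 7--10. Take a second copy with primed labels, and write $s$ for $t'$. Add the edges $4$--$4'$ and $9$--$9'$, and a vertex $0$ adjacent to $5,8,5',8'$. Exchanging the two copies is a reflection of $B$.

\begin{figure}[ht]
\centering
\tikzset{v/.style={circle,draw,inner sep=0pt,minimum size=4.6mm,font=\scriptsize}}
\begin{tikzpicture}[baseline=0pt]
\foreach \n/\g in {s/175,1/150,2/90,3/30,t/5,4/-20,a/-42,5/-65,6/-115,b/222,7/200}
 \node[v] (v\n) at (\g:2.4) {$\n$};
\foreach \n/\g in {8/162,9/126,10/90,11/54,12/18,13/-18,14/-54,15/-90,16/-126,17/198}
 \node[v] (v\n) at (\g:1.5) {$\n$};
\foreach \n/\g in {18/126,19/54,20/-18,21/-90,22/198}
 \node[v] (v\n) at (\g:0.7) {$\n$};
\foreach \p/\q in {s/1,1/2,2/3,3/t,t/4,4/a,a/5,5/6,6/b,b/7,7/s,8/9,9/10,10/11,11/12,12/13,13/14,14/15,15/16,16/17,17/8,18/19,19/20,20/21,21/22,22/18,1/8,2/10,3/12,4/13,5/14,6/16,7/17,9/18,11/19,13/20,15/21,17/22}
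 \draw (v\p)--(v\q);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[baseline=0pt]
\node[v] (o) at (0,0) {$0$};
\foreach \n/\x/\y in {a/3.5/-1.1,1/3/0,2/2.3/-0.9,3/1.9/-1.7,4/0.7/-1.6,5/0.7/-0.6,6/1.6/-0.45,7/1.6/0.45,8/0.7/0.6,9/0.7/1.6,e/1.9/1.7,10/2.3/0.9}
 {\node[v] (l\n) at (-\x,\y) {$\n$}; \node[v] (r\n) at (\x,\y) {$\n'$};}
\node[v] (lt) at (-3,-2) {$t$}; \node[v] (rt) at (3,-2) {$s$};
\foreach \p/\q in {t/a,a/1,1/2,2/3,3/4,4/5,5/6,6/7,7/8,8/9,9/e,e/10,t/3,1/10,2/6,7/10}
 {\draw (l\p)--(l\q); \draw (r\p)--(r\q);}
\draw (l4)--(r4) (l9)--(r9) (o)--(l5) (o)--(l8) (o)--(r5) (o)--(r8);
\end{tikzpicture}
\caption{The patches $A$ (left) and $B$ (right)}
\label{fig:patches}
\end{figure}

The vertices of degree 2 are the \emph{terminals}. We call $s$ and $t$ the \emph{main} terminals. The others, namely $a,b$ in $A$ and $a,e,e',a'$ in $B$, are \emph{spare}.

\begin{lem}\label{lem:no}
Let $F\in\{A,B\}$. No cover of $F$ by paths ending in terminals has exactly one or exactly two spare ends. Moreover, $A-b$ has no Hamiltonian $s$--$t$ path.
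\end{lem}

\begin{proof}
Such a cover is either a single path with a spare end, or two paths whose ends are $s$, $t$ and two spare terminals.

The terminals $s,t,a,b$ divide the outer cycle of $A$ into arcs of lengths $4,2,3,2$. A single path with a spare end gives arcs of lengths $\{2,9\}$, $\{3,8\}$ or $\{5,6\}$, contrary to Lemma~\ref{lem:arcs}(i). Two paths are excluded by Lemma~\ref{lem:arcs}(ii), since $4+3\equiv 2+2\pmod 3$.

The terminals $s,t,a,e,e',a'$ divide the outer cycle of $B$ into arcs of lengths $5,1,3,3,3,1$. A single path with a spare end gives arcs congruent to $0$ and $1$ modulo 3. Two paths give consecutive arcs congruent to $2,1,0,1$. Both contradict Lemma~\ref{lem:arcs}.

Finally, $A-b$ is a patch whose outer cycle is divided by $s$ and $t$ into arcs of lengths 4 and 8.
\end{proof}

After the deletion of any vertex, the spare terminals can be used.

\begin{lem}\label{lem:A}
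The patch $A$ has the following properties.
\begin{enumerate}
\item[(i)] For every vertex $v$, the graph $A-v$ is covered by one path from a main to a spare terminal, or by one $a$--$b$ path, or by an $s$--$t$ path and an $a$--$b$ path.
\item[(ii)] $A$ has a Hamiltonian $s$--$t$ path and a Hamiltonian path starting at $a$, and $A-b$ has a Hamiltonian $s$--$a$ path.
\item[(iii)] Deleting either of the paths $(s,7,b)$ and $(t,4,a)$ from $A$ leaves a graph with a Hamiltonian cycle.
\end{enumerate}
\end{lem}

\begin{proof}
Table~\ref{tab:A} proves (i) for one vertex in each orbit of the reflection. For (ii), the first path is
\[
s,7,b,6,16,15,14,5,a,4,13,20,21,22,17,8,1,2,10,9,18,19,11,12,3,t.
\]
The second is row 4 of the table reversed and followed by the vertex 4. The third is the reflection of row $a$. For (iii), take the cycle
\[
(t,3,2,1,8,9,10,11,12,13,14,15,21,20,19,18,22,17,16,6,5,a,4)
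\]
and its reflection.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|}
\hline
$v$ & Cover of $A-v$\\
\hline
$t$ & $a,4,13,14,5,6,16,15,21,20,19,18,22,17,8,9,10,11,12,3,2,1,s,7,b$\\
$a$ & $t,4,13,14,5,6,16,15,21,20,19,18,22,17,8,9,10,11,12,3,2,1,s,7,b$\\
1 & $s,7,17,8,9,10,2,3,12,11,19,18,22,21,20,13,4,t$ \ and \ $a,5,14,15,16,6,b$\\
2 & $a,5,14,13,4,t,3,12,11,10,9,8,1,s,7,17,22,18,19,20,21,15,16,6,b$\\
4 & $t,3,2,1,s,7,b,6,16,17,8,9,10,11,12,13,20,19,18,22,21,15,14,5,a$\\
5 & $s,7,b,6,16,15,14,13,20,21,22,17,8,1,2,10,9,18,19,11,12,3,t,4,a$\\
8 & $s,1,2,10,9,18,19,11,12,3,t,4,13,20,21,22,17,7,b,6,16,15,14,5,a$\\
9 & $b,7,s,1,8,17,22,18,19,20,21,15,16,6,5,14,13,12,11,10,2,3,t,4,a$\\
10 & $s,7,17,16,15,14,13,12,11,19,20,21,22,18,9,8,1,2,3,t,4,a,5,6,b$\\
13 & $s,7,b,6,5,14,15,16,17,8,1,2,10,9,18,22,21,20,19,11,12,3,t,4,a$\\
14 & $a,5,6,16,15,21,20,13,4,t,3,12,11,19,18,22,17,8,9,10,2,1,s,7,b$\\
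15 & $a,5,14,13,4,t,3,12,11,19,20,21,22,18,9,10,2,1,8,17,16,6,b,7,s$\\
18 & $a,5,6,16,15,14,13,4,t,3,12,11,19,20,21,22,17,8,9,10,2,1,s,7,b$\\
20 & $a,5,14,13,4,t,3,12,11,19,18,22,21,15,16,6,b,7,17,8,9,10,2,1,s$\\
21 & $t,4,a,5,6,16,15,14,13,20,19,18,22,17,8,9,10,11,12,3,2,1,s,7,b$\\
\hline
\end{tabular}
\caption{Covers of the vertex-deleted subgraphs of $A$}
\label{tab:A}
\end{table}

The patch $B$ is needed only for odd orders.

\begin{lem}\label{lem:B}
The patch $B$ has the following properties.
\begin{enumerate}
\item[(i)] For every vertex $v$, the graph $B-v$ is covered by one path from a main to a spare terminal, or by one path from $\{a,e\}$ to $\{a',e'\}$, or by two paths each joining a main to a spare terminal.
\item[(ii)] $B$ has a Hamiltonian $s$--$t$ path and a Hamiltonian path starting at $a$, and $B-\{t,a\}$ has a Hamiltonian $e$--$a'$ path.
\end{enumerate}
\end{lem}

\begin{proof}
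Define the paths
\begin{align*}
X&=(0,8',9',e',10',7',6',5',4',3',2',1',a',s),\\
Y&=(4',5',6',7',8',9',e',10',1',2',3',s,a'),\\
Z&=(9',e',10',1',2',6',7',8',0,5',4',3',s,a').
\end{align*}
Table~\ref{tab:B} and the reflection prove (i). For (ii), the first path is row $t$ preceded by the vertex $t$. Row 1, reversed and followed by the vertex 1, is a Hamiltonian path starting at $a'$, and its reflection starts at $a$. The third path is $e,9,8,0,5,6,7,10,1,2,3,4,Y$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|}
\hline
$v$ & Cover of $B-v$\\
\hline
$t$ & $a,1,2,3,4,5,6,7,10,e,9,8,X$\\
$a$ & $t,3,4,5,6,2,1,10,7,8,9,e$ \ and \ $s,3',4',5',0,8',9',e',10',7',6',2',1',a'$\\
$e$ & $a,t,3,4,5,6,2,1,10,7,8,9,Z$\\
0 & $a,t,3,2,1,10,e,9,8,7,6,5,4,Y$\\
1 & $a,t,3,2,6,7,10,e,9,8,0,5,4,Y$\\
2 & $e,9,8,0,5,6,7,10,1,a,t,3,4,Y$\\
3 & $t,a,1,2,6,7,10,e,9,8,0,5,4,Y$\\
4 & $a,t,3,2,1,10,e,9,8,7,6,5,X$\\
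5 & $e,10,7,6,2,1,a,t,3,4,4',5',6',7',8',0,8,9,9',e',10',1',2',3',s,a'$\\
6 & $t,a$ \ and \ $e,9,8,7,10,1,2,3,4,5,X$\\
7 & $a,t,3,4,5,6,2,1,10,e,9,8,X$\\
8 & $t,a,1,2,3,4,5,6,7,10,e,9,Z$\\
9 & $e,10,1,a,t,3,2,6,7,8,0,5,4,Y$\\
10 & $e,9,8,7,6,2,1,a,t,3,4,5,X$\\
\hline
\end{tabular}
\caption{Covers of the vertex-deleted subgraphs of $B$}
\label{tab:B}
\end{table}

\section{Bipartite connectors}\label{sec:connectors}

A \emph{connector} is a 2-connected plane bipartite graph $K$ with four terminals, two black ones $x,x'$ and two white ones $y,y'$. They lie in the order $x,y,y',x'$ on the outer cycle, this cycle contains the edges $xy$ and $x'y'$, and the following conditions hold.
\begin{description}
\item[(K1)] $K$ is covered by an $x$--$x'$ path and a $y$--$y'$ path.
\item[(K2)] $K$ has Hamiltonian $x$--$y'$ and $x'$--$y$ paths, and $K-\{x,y\}$ has a Hamiltonian $x'$--$y'$ path.
\item[(K3)] $K-v$ has a Hamiltonian $x$--$x'$ path if $v$ is white, and a Hamiltonian $y$--$y'$ path if $v$ is black.
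\end{description}
The paths in (K1) and the edges $xy$, $x'y'$ form a Hamiltonian cycle. So the colour classes have equal size, and together with (K2) we obtain:
\begin{description}
\item[(K4)] $K$ has a Hamiltonian path from either black terminal to either white terminal. It is also covered by an $x$--$y$ path and an $x'$--$y'$ path.
\end{description}

\begin{lem}\label{lem:conn}
There is a connector of every even order at least\/ $6$.
\end{lem}

\begin{proof}
Start with the outer cycle $(x,y,h,y',x',g)$. For order 6, add the chord $gh$. For order 8, add instead a path $(g,k,w,h)$ and the edges $ky$ and $wx'$. The required paths are as follows.
\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
 & Order 6 & Order 8\\
\hline
(K1) & $x\,g\,x'$ and $y\,h\,y'$ & $x\,g\,x'$ and $y\,k\,w\,h\,y'$\\
\hline
(K2) & $x\,y\,h\,g\,x'y'$ & $x\,y\,k\,g\,x'w\,h\,y'$\\
 & $x'y'h\,g\,x\,y$ & $x'y'h\,w\,k\,g\,x\,y$\\
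 & $x'g\,h\,y'$ & $x'g\,k\,w\,h\,y'$\\
\hline
(K3), $v=y$ & $x\,g\,h\,y'x'$ & $x\,g\,k\,w\,h\,y'x'$\\
(K3), $v=y'$ & $x\,y\,h\,g\,x'$ & $x\,y\,h\,w\,k\,g\,x'$\\
(K3), $v=g$ & $x\,y\,h\,y'x'$ & $x\,y\,k\,w\,h\,y'x'$\\
(K3), $v=w$ & & $x\,g\,k\,y\,h\,y'x'$\\
\hline
\end{tabular}
\end{center}
The half-turn $(x\;y')(x'\;y)(g\;h)(k\;w)$ gives (K3) for black vertices.

We now enlarge a connector $K$ by four vertices, in the manner of Thomassen's operation \cite{T81}. Add a path $(x',u,x'',y'',u',y')$ and the edge $uu'$ in the outer face, and take $x'',y''$ as terminals in place of $x',y'$. Call $(x',u,u',y'',x'')$ and $(y',u',u,x'',y'')$ the \emph{long extensions}.

The paths in (K1) and the last path in (K2) are extended by $(x',u,x'')$ and $(y',u',y'')$. The other paths in (K2), and those in (K3) for $v\in V(K)$, are extended by a long extension. For the new white vertices $v=u$ and $v=y''$, follow a Hamiltonian $x$--$y'$ path of $K$ by $u',y'',x''$ and by $u',u,x''$, respectively. The new black vertices are treated symmetrically.
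\end{proof}

Let $L$ be the ladder formed by the paths $(p_1,p_2,p_3)$ and $(q_1,q_2,q_3)$ and the edges $p_iq_i$. It is the connector of order 6, with black terminals $q_1,q_3$ and white terminals $p_1,p_3$. For $F\in\{A,B\}$, let $T=T(F)$ be the disjoint union of $F$ and $L$ together with the edges
\[
q_1a,\ q_1b,\ q_3b\quad\text{if }F=A,\qquad\qquad q_1a,\ q_1e,\ q_3e',\ q_3a'\quad\text{if }F=B.
\]
The spare terminals are consecutive among the terminals on the outer cycle of $F$, and they are joined to $q_1,q_3$ in that order. Hence $T$ is a plane graph with $t,p_1,p_3,s$ in this order on its outer face. We call $t,p_1$ its \emph{left ports} and $p_3,s$ its \emph{right ports}.

\begin{lem}\label{lem:T}
For every vertex $v$, the graph $T-v$ is covered by one path joining two ports, or by an $s$--$t$ path and a $p_1$--$p_3$ path. Moreover, $T$ has a Hamiltonian path starting at $p_1$ and one starting at $p_3$.
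\end{lem}

\begin{proof}
Let $v\in V(F)$, and take the cover of $F-v$ from Lemma~\ref{lem:A}(i) or~\ref{lem:B}(i).
\begin{itemize}
\item A single path from a main to a spare terminal extends through all of $L$ to $p_1$, by (K4).
\item If the cover contains a path between spare terminals, then one end of that path is adjacent to $q_1$ and the other to $q_3$. By (K4) it extends to a $p_1$--$p_3$ path containing all of $L$. Any other path of the cover is an $s$--$t$ path.
\item Suppose that the cover consists of two paths from main to spare terminals. If the spare ends have a common neighbour $q_i$, join them through $q_i$ and cover $L-q_i$ by a $p_1$--$p_3$ path, using (K3). Otherwise join them through $(q_1,q_2,q_3)$ and add the path $(p_1,p_2,p_3)$.
\end{itemize}

If $v\in\{q_1,p_2,q_3\}$, use (K3) and a Hamiltonian $s$--$t$ path of $F$.

Let $v\in\{p_1,q_2,p_3\}$. There is a path from a main terminal to $q_3$ with vertex set $V(F)\cup\{q_1,q_3\}$. For $F=A$ it is the Hamiltonian $s$--$a$ path of $A-b$ followed by $q_1,b,q_3$. For $F=B$ it is $t,a,q_1$, followed by the Hamiltonian $e$--$a'$ path of $B-\{t,a\}$ and then by $q_3$. Continue this path with whichever of $(q_2,p_2,p_3)$, $(p_3,p_2,p_1)$ and $(q_2,p_2,p_1)$ avoids $v$.

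For the last statement, follow a Hamiltonian path of $L$ from $p_1$ or $p_3$ to $q_1$ by a Hamiltonian path of $F$ starting at $a$.
\end{proof}

\section{Results}\label{sec:results}

Let $F\in\{A,B\}$ and let $K$ be a connector. Let $A_1,A_2$ be copies of $A$, with terminals $s_i,t_i,a_i,b_i$. The graph $G(F,K)$ is the disjoint union of $A_1$, $T(F)$, $A_2$ and $K$ together with the eight edges
\[
t_1p_1,\quad s_1t,\qquad p_3t_2,\quad ss_2,\qquad a_2y,\quad b_2y',\qquad xa_1,\quad x'b_1.
\]
The four parts form a ring, as shown in Figure~\ref{fig:ring}. In each part the four vertices shown lie on the outer face in the indicated cyclic order, so $G(F,K)$ is planar.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\small}]
\draw[rounded corners] (0,1.3)--(11.4,1.3)--(11.4,2)--(-0.7,2)--(-0.7,1.3)--(0,1.3);
\draw[rounded corners] (0,0)--(11.4,0)--(11.4,-0.7)--(-0.7,-0.7)--(-0.7,0)--(0,0);
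\foreach \x/\n in {0/A_1,3/T,6/A_2,9/K}
 {\fill[gray!25] (\x,-0.05) rectangle (\x+1.7,1.35); \node at (\x+0.85,0.65) {$\n$};}
\foreach \x/\p/\q in {0/a_1/b_1,1.7/t_1/s_1,3/p_1/t,4.7/p_3/s,6/t_2/s_2,7.7/a_2/b_2,9/y/y',10.7/x/x'}
 {\node[v] at (\x,1.3) {$\p$}; \node[v] at (\x,0) {$\q$};}
\end{tikzpicture}
\caption{The graph $G(F,K)$}
\label{fig:ring}
\end{figure}

\begin{theo}\label{thm:hypo}
The graph $G=G(F,K)$ is hypotraceable.
\end{theo}

\begin{proof}
Suppose that $G$ has a Hamiltonian path $P$. The colour classes of a connector have equal size. Hence, if $K$ or $L$ contains no end of $P$, then $P$ leaves it by equally many edges at black and at white vertices. This common number is positive, because $P$ is connected.

We claim that $T$ contains an end of $P$. Suppose not. The only edges leaving $L$ at white vertices are $p_1t_1$ and $p_3t_2$, so $P$ has one or two edges between $\{q_1,q_3\}$ and $F$. If no two of these edges meet in $F$, then $P$ induces a cover of $F$ by paths ending in terminals, with one or two spare ends. Otherwise $F=A$ and $P$ contains $(q_1,b,q_3)$ but not $q_1a$, so $P$ induces a Hamiltonian $s$--$t$ path of $A-b$. Both cases contradict Lemma~\ref{lem:no}, which proves the claim.

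By Lemma~\ref{lem:no} again, if $A_i$ contains no end of $P$, then $P$ does not leave $A_i$ at $a_i$ or $b_i$. By the claim, one of $A_1,A_2$ contains no end, say $A_1$. Then $P$ uses neither $xa_1$ nor $x'b_1$. As $P$ is connected, it uses $a_2y$ or $b_2y'$, and so $A_2$ contains an end. The two ends now lie in $T$ and $A_2$, so $K$ contains none. But $P$ leaves $K$ only at white vertices, a contradiction.

It remains to find a Hamiltonian path of $G-v$ for each vertex $v$. We list its consecutive segments, which are joined by edges of the ring. We write $u\to u'$ for a path already obtained, and $[H]$ for a Hamiltonian path of $H$ with an end at the vertex where it is attached. The paths $[H]$ that we use exist by Lemma~\ref{lem:A}(ii), Lemma~\ref{lem:T} and (K4). By Lemma~\ref{lem:A}(iii), $A_i$ splits into a three-vertex path and a cycle through the other two terminals. We denote that path by $\Rightarrow$, as in $t_i\Rightarrow a_i$ or $s_i\Rightarrow b_i$, and we write $\langle u\rangle$ for a spanning path of the cycle that is attached at its end $u$.

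\textbf{Case 1: $v\in V(T)$.} Take the cover of $T-v$ from Lemma~\ref{lem:T}.

Suppose it is one path from a left port to a right port. Cover $K$ as in (K1). At the left end, continue with
\[
t_1\Rightarrow a_1,\ x\to x',\ \langle b_1\rangle\qquad\text{or}\qquad s_1\Rightarrow b_1,\ x'\to x,\ \langle a_1\rangle,
\]
according as that end is $p_1$ or $t$. Continue the right end in the same way, using $A_2$ and the $y$--$y'$ path.

If it is one path joining the two right ports, take
\[
\langle s_2\rangle,\ s\to p_3,\ t_2\Rightarrow a_2,\ y\to x,\ [A_1],
\]
where $y\to x$ is Hamiltonian in $K$. The two left ports are treated symmetrically.

If it consists of an $s$--$t$ path and a $p_1$--$p_3$ path, take
\[
\langle s_1\rangle,\ t\to s,\ s_2\Rightarrow b_2,\ y'\to x,\ a_1\Rightarrow t_1,\ p_1\to p_3,\ \langle t_2\rangle,
\]
where $y'\to x$ is Hamiltonian in $K$.

\textbf{Case 2: $v\in V(A_1)$, or $v$ is a black vertex of $K$.} Let $D$ be the subgraph induced by $V(A_1)\cup V(K)$. Then $D-v$ has one of the four covers in the table below. For $v\in V(A_1)$ this follows from Lemma~\ref{lem:A}(i) and (K4). For $v\in V(K)$, the last cover is given by (K3) and a Hamiltonian $s_1$--$t_1$ path of $A_1$. In the table, $t\to s$ is a Hamiltonian path of $F$.
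\begin{center}
\begin{tabular}{|l|l|}
\hline
Cover of $D-v$ & Hamiltonian path of $G-v$\\
\hline
$y'\to y$ & $\langle b_2\rangle,\ y'\to y,\ a_2\Rightarrow t_2,\ [T]$\\
$y\to t_1$ & $[A_2],\ y\to t_1,\ [T]$\\
$y\to s_1$ & $[L],\ t_2\Rightarrow a_2,\ y\to s_1,\ t\to s,\ \langle s_2\rangle$\\
$t_1\to s_1$ and $y'\to y$ & $[L],\ t_1\to s_1,\ t\to s,\ s_2\Rightarrow b_2,\ y'\to y,\ \langle a_2\rangle$\\
\hline
\end{tabular}
\end{center}

\textbf{Case 3: $v\in V(A_2)$, or $v$ is a white vertex of $K$.} This is Case~2 with left and right exchanged. Every property of $T$ and $K$ used there holds for both sides.
\end{proof}

\begin{lem}\label{lem:3conn}
The graph $G=G(F,K)$ is\/ $3$-connected.
\end{lem}

\begin{proof}
The five pieces $A_1,A_2,F,L,K$ are 2-connected. If two vertices are deleted from a piece, then every remaining component of that piece contains a terminal. For $A$, $B$ and the connectors of Lemma~\ref{lem:conn} this can be seen as follows. Suppressing the vertices of degree 2 in $A$ or $B$ gives a plane graph in which two faces meet in at most a vertex or an edge, hence a 3-connected graph. So the surviving non-terminals lie in one component. That component contains a terminal, because the terminals subdivide four different edges. In any connector, each vertex lies on one of the paths in (K1), say the $x$--$x'$ path. It can be separated from all terminals only by deleting two vertices of that path, one on each side of it. In our connectors every inner vertex of either path has a neighbour on the other path, so this does not happen.

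Now delete two vertices from $G$. If both lie in one piece, then the other four pieces induce a connected graph, and each surviving terminal of the first piece has a neighbour in it.

If they lie in different pieces, then each piece remains connected. The eight edges of the ring and two disjoint edges between $F$ and $L$ form a matching, so at most two of these ten edges are lost. They define a 4-regular multigraph on the five pieces with edge multiplicities at most~2. Every set of one or two pieces is left by at least four of its edges, so it is 4-edge-connected. In both cases the remaining graph is connected.
\end{proof}

In Lemma~\ref{lem:3conn} and from here on, $K$ is one of the connectors constructed in Lemma~\ref{lem:conn}.

\begin{theo}\label{thm:main}
For every $n\ge 90$ there is a\/ $3$-connected planar hypotraceable graph of order $n$.
\end{theo}

\begin{proof}
The graphs $G(A,K)$ and $G(B,K)$ have $84+|V(K)|$ and $85+|V(K)|$ vertices, respectively. By Lemma~\ref{lem:conn}, $|V(K)|$ can be any even number at least 6. Apply Theorem~\ref{thm:hypo} and Lemma~\ref{lem:3conn}.
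\end{proof}

\begin{cor}
We have $\overline{P^1_3}\le 90$.
\end{cor}

\begin{proof}
In a hypotraceable graph $G$, a Hamiltonian path of $G-v$ is a longest path of $G$ that misses $v$.
\end{proof}

\section{Conclusions}\label{sec:con}

We do not know whether 90 is the least order of a planar hypotraceable graph, and we have no lower bound close to it. Every vertex saved in a patch with the properties of $A$ would save three vertices in the construction. The patch need not consist of pentagons, as the face sizes are used only to prove Lemma~\ref{lem:no}. A computer search among plane graphs with four terminals and at most 25 vertices is therefore a natural next step.

The least order of a planar hypohamiltonian graph still lies between 23 \cite{GZ} and 34 \cite{Ts}, and order 35 remains undecided.

\end{document}
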